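\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\begin{document}

\title{Bipartite $k$-regular $k$-connected Hamiltonian graphs\\ with few Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.}
For every $k \ge 3$ we construct infinitely many $k$-regular $k$-connected Hamiltonian graphs with a bounded number of Hamiltonian cycles. The case $k=5$ answers a question of Thomassen and Zamfirescu. The graphs can be taken to be bipartite, of arbitrarily large girth, and of any sufficiently large even order. If no girth is prescribed, the bound is $k^{O(k^2)}$.
\end{minipage}
\end{center}

\vspace{8mm}

\section{Introduction}

A large cubic graph may have very few Hamiltonian cycles. Smith's theorem, see~\cite{Tu46}, implies that a Hamiltonian cubic graph has at least three, and this number is attained by infinitely many 3-connected cubic graphs. Haythorpe~\cite{Ha18} conjectured that from degree~4 onwards the minimum is exponential in the order. For degree~4 this was refuted by Thomassen and Zamfirescu~\cite{TZ21}, who found infinitely many 4-regular 4-connected graphs with the same positive number of Hamiltonian cycles, and asked whether a bounded number is also possible for 5-regular 5-connected graphs. Zamfirescu~\cite{Za22} then gave 4-regular graphs of every order at least 19 with exactly 144 Hamiltonian cycles, as well as a planar 3-connected 4-regular family with a bounded number.

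For $k \ge 5$, all families of Hamiltonian $k$-regular graphs of which we are aware have exponentially many Hamiltonian cycles, even when no connectivity is required. Haythorpe's graphs of order $N$ have $(k-1)^2((k-2)!)^{N/(k+1)}$ Hamiltonian cycles. The factor in front was lowered in~\cite{Za22,GJLSZ24}, and the base of the exponential by Jooken~\cite{Jo23}, whose bound for $k=5$ is $O(1.274^N)$. Constant bounds were known for non-regular graphs of large minimum degree~\cite{Za22}, and for the number of longest cycles in non-Hamiltonian regular graphs~\cite{Jo23}. In this note we obtain a bound independent of $N$ for every $k$, and we do so with $k$-connected graphs.

Little is known in the opposite direction. Sheehan's conjecture~\cite{Sh75} that no 4-regular graph has exactly one Hamiltonian cycle remains open. A second Hamiltonian cycle in a Hamiltonian $k$-regular graph is guaranteed for odd $k$ by Thomason~\cite{Th78} and for large $k$ by Thomassen~\cite{Th98}. The threshold was lowered to 23 in~\cite{HSV07} and recently to 17 in~\cite{LLN26}.

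Bipartite graphs admit stronger lower bounds. Thomassen~\cite{Th96} proved that a bipartite Hamiltonian graph of minimum degree $k$ has at least $2^{1-k}k!$ Hamiltonian cycles, and at least $(3/2)^{g/8}$ if $k \ge 4$ and the girth is $g$. It was suggested in~\cite{TZ21} that for bipartite 4-regular 4-connected graphs the number might also have to grow with the order. Our graphs are bipartite and can have any lower bound on the girth, so growth with the order is not forced for any degree or girth. For bipartite $k$-regular $k$-connected Hamiltonian graphs of large order, the minimum number of Hamiltonian cycles thus lies between $2^{1-k}k!$ and $k^{O(k^2)}$. We have not been able to close this gap. Our constants are also too large to settle the problem from~\cite{Th96} which asks for a bipartite 4-regular Hamiltonian graph with more than $10^{10}$ vertices and fewer than 100 Hamiltonian cycles.

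As in~\cite{TZ21}, a part of bounded size will dictate how a long strip is traversed. The forcing along our strip is the staircase argument familiar from dense graphs with a unique Hamiltonian cycle or path, see~\cite{Sh77,JZ26}. The new point is that this argument needs only a window of bounded width, and can therefore be run in a regular graph. For the bounded part we use Horton's graph, see~\cite[p.~240]{BM76}, together with Meredith's method~\cite{Me73} of multiplying edges and then expanding vertices. Expanding vertices in order to raise the girth is also a known device, see~\cite{Ha19,BGM22}.

\section{$k$-regular $k$-connected graphs with a bounded number of Hamiltonian cycles}

Throughout, $k \ge 3$. Graphs are simple, while multigraphs may have parallel edges but no loops.

Let $n > L \ge 2$. A \emph{band of span $L$} is a $k$-regular graph with a Hamiltonian cycle
$$C = a_1b_1a_2b_2 \ldots a_nb_na_1$$
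in which every edge outside $C$ has the form $b_ia_{i+d}$ with $2 \le d \le L$, indices being taken modulo $n$. We call such an edge a \emph{chord} of \emph{length} $d$. Every band is bipartite. The simplest example is the band $B_n$ of span $k-1$, defined for $n \ge k$, in which $b_i$ is adjacent to $a_i, a_{i+1}, \ldots, a_{i+k-1}$.

\bigskip

\noindent \textbf{Observation.} \emph{If a Hamiltonian cycle $D$ of a band of span $L$ contains both edges of $C$ at each of $b_1, \ldots, b_L$, then $D = C$.}

\bigskip

\noindent \emph{Proof.} Suppose that $D$ contains both edges of $C$ at each of $b_{j-L+1}, \ldots, b_j$. Every chord at $a_{j+1}$ or $a_{j+2}$ ends in one of these $L$ vertices, and so is not in $D$. Hence $D$ contains both edges of $C$ at $a_{j+1}$ and at $a_{j+2}$. In particular, it contains the path $a_{j+1}b_{j+1}a_{j+2}$. The statement follows by induction on $j$. \hfill $\Box$

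\bigskip

This already yields examples of connectivity~2. In $B_n$, consider the $2k-2$ edges of $C$ at $b_1, \ldots, b_{k-1}$. For each such edge $xy$, delete it, take a new copy of $K_{k+1}$ with one edge $x'y'$ removed, and add $xx'$ and $yy'$. A Hamiltonian cycle must traverse each copy from $x'$ to $y'$, which can be done in $(k-1)!$ ways. By the Observation, the resulting $k$-regular graph has exactly $((k-1)!)^{2k-2}$ Hamiltonian cycles, whatever the value of $n$.

To reach connectivity $k$ we have to force edges without using small cuts.

\bigskip

\noindent \textbf{Theorem.} (a) \emph{For all integers $k,g \ge 3$ there is a constant $c > 0$ such that, for every sufficiently large even $N$, some bipartite $k$-regular $k$-connected graph of order $N$ and girth at least $g$ has exactly $c$ Hamiltonian cycles.}

\smallskip

\noindent (b) \emph{There is an absolute constant $\alpha$ such that, whenever $k \ge 3$, $N \ge \alpha k^2$ and $kN$ is even, some $k$-regular $k$-connected Hamiltonian graph of order $N$ has at most $k^{\alpha k^2}$ Hamiltonian cycles. For even $N$ this graph can be chosen bipartite.}

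\bigskip

\noindent \emph{Proof.} Call a graph \emph{$k$-connected away from} a vertex $v$ if it remains connected after the deletion of any set $S$ of vertices and edges with $|S| < k$ and $v \notin S$. Deleting a vertex or an edge lowers the connectivity by at most one, so a $k$-connected graph has this property for every $v$. We also note that a $k$-regular $k$-edge-connected multigraph remains connected when a vertex is deleted, because every remaining component sends at least $k$ edges to that vertex.

Suppose we are given a band $G$ of span $L$ on $2n$ vertices, and a bipartite $k$-regular graph $H$ with a vertex $v$, such that\\[1mm]
(i) $G$ is $k$-connected and has girth at least $g$;\\
(ii) $H$ is $k$-connected away from $v$ and has girth at least $g$; and\\
(iii) $H$ is Hamiltonian, and all its Hamiltonian cycles use the same two edges at $v$.

\smallskip

We first combine $G$ and $H$, and afterwards show that they exist.

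Let $F_1,F_2$ be disjoint $k$-regular multigraphs, each with at least three vertices, and let $u_i \in V(F_i)$. Pair the $k$ edges at $u_1$ with the $k$ edges at $u_2$. Delete $u_1$ and $u_2$, and for each pair $xu_1, u_2y$ add the \emph{new} edge $xy$, which we identify with both members of the pair. The result $F$ is $k$-regular, and we say that it arises by \emph{replacing $u_1$ with $F_2 - u_2$}. The following properties of this operation are standard, but we include their proofs.

\bigskip

\noindent \textbf{Claim 1.} (1) \emph{If $F_2$ is bipartite, then every Hamiltonian cycle of $F$ has exactly two new edges. The Hamiltonian cycles of $F$ then correspond bijectively to the pairs $(D_1,D_2)$, where $D_i$ is a Hamiltonian cycle of $F_i$ and the edges of $D_1$ at $u_1$ are paired with those of $D_2$ at $u_2$. If $F_1$ is also bipartite, then so is $F$.}

\smallskip

\noindent (2) \emph{If $F_1$ and $F_2$ are $k$-edge-connected, then so is $F$.}

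\smallskip

\noindent (3) \emph{If $F_1$ is a $k$-connected graph and $F_2$ is a graph which is $k$-connected away from $u_2$, then $F$ is a $k$-connected graph, and its girth is at least the smaller of the girths of $F_1$ and $F_2$.}

\bigskip

\noindent Put $Y = V(F_2) \setminus \{u_2\}$.

(1) The colour classes of $F_2$ have the same size, say $s$. Let $Z$ be the class not containing $u_2$. Every new edge has one end in $Z$. A Hamiltonian cycle of $F$ has $2s$ edges at $Z$, of which $2(s-1)$ go to $Y \setminus Z$, so exactly two are new. The cycle therefore consists of these two edges and Hamiltonian paths of $F_1 - u_1$ and $F_2 - u_2$, which gives the bijection. For the last statement, colour $F_1$ and $F_2$ so that $u_1$ and $u_2$ receive different colours.

(2) Let $d(X)$ be the number of edges of $F$ leaving a vertex set $X$. If $X$ is a non-empty subset of $Y$ or of its complement, then these edges form a cut of $F_2$ or $F_1$, so $d(X) \ge k$. Now let $X$ be any non-empty proper subset of $V(F)$. If $X \cap Y = \emptyset$ or $X \cup Y = V(F)$, the previous sentence applies to $X$ or to its complement. Otherwise
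$$d(X) + k = d(X) + d(Y) \ge d(X \cap Y) + d(X \cup Y) \ge 2k.$$

(3) The new edges form a matching, so $F$ is a graph. A cycle through a new edge contains two new edges and a path in $F_2 - u_2$ between distinct neighbours of $u_2$, so it is at least as long as some cycle of $F_2$. This gives the girth.

Let $S \subset V(F)$ with $|S| < k$. If $S \cap Y = \emptyset$, then $F - S$ is connected since $F_1 - S$ and $F_2 - u_2$ are. Otherwise $|S \setminus Y| \le k-2$, so $F_1 - u_1 - (S \setminus Y)$ is connected. Let $S'$ consist of $S \cap Y$ and the new edges with an end in $S \setminus Y$, viewed as edges of $F_2$. Then $|S'| < k$, so every vertex of $Y \setminus S$ has a path to $u_2$ in $F_2 - S'$. In $F - S$ this is a path to $F_1 - u_1 - (S \setminus Y)$. Hence $F - S$ is connected, and Claim~1 is proved.

\bigskip

Let $G_H$ be obtained from $G$ by replacing each of $b_1, \ldots, b_L$ with a copy of $H - v$, where the two edges of $C$ at $b_i$ are paired with the two edges named in (iii). By (i), (ii) and Claim~1, the graph $G_H$ is bipartite, $k$-regular and $k$-connected, and has girth at least $g$. A Hamiltonian cycle of $G_H$ corresponds to a Hamiltonian cycle $D$ of $G$ together with a compatible Hamiltonian cycle in each copy of $H$. By (iii), compatibility means precisely that $D$ contains both edges of $C$ at each of $b_1, \ldots, b_L$. By the Observation this holds for $D = C$ only. Writing $h(\cdot)$ for the number of Hamiltonian cycles, we obtain
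\begin{equation}\label{eq:count}
h(G_H) = h(H)^L \qquad \text{and} \qquad |V(G_H)| = 2n + L(|V(H)| - 2). \tag{$*$}
\end{equation}
The first of these numbers is positive and does not depend on $n$.

We next provide the band $G$.

\bigskip

\noindent \textbf{Claim 2.} (1) \emph{For every $n \ge k$, the band $B_n$ is $k$-connected.}

\smallskip

\noindent (2) \emph{Let $m = 3k^g$ and $L = 6km$. For every $n \ge 2kL$ there is a $k$-connected band $B'_n$ of span $L$ with $2n$ vertices and girth at least $g$.}

\bigskip

(1) Let $S$ be a set of fewer than $k$ vertices. Call $b_i$ and $b_{i+r+1}$ \emph{successive} if they are not in $S$ while the $r \ge 0$ vertices $b_{i+1}, \ldots, b_{i+r}$ are. The $k-1-r$ vertices $a_{i+r+1}, \ldots, a_{i+k-1}$ are common neighbours of this pair. If all of them lie in $S$, then the indices of the vertices in $S$ are exactly $i+1, \ldots, i+k-1$. As $n \ge k$, this happens for at most one $i$. The successive pairs are arranged cyclically, so all vertices $b_i$ outside $S$ lie in one component of $B_n - S$. Every $a_i$ has a neighbour outside $S$, so $B_n - S$ is connected.

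\smallskip

(2) Start with the cycle $C$, and partition the indices into intervals, each having at least $m$ and at most $2m$ elements. For each $j \in \{1, \ldots, k-2\}$ and each interval $I$ in turn, we add a perfect matching between
$$X = \{b_i : i \in I\} \qquad \text{and} \qquad Y = \{a_{i+6jm} : i \in I\},$$
keeping the graph simple and its girth at least $g$. The added edges are said to have \emph{type} $j$.

That this is possible follows from an exchange argument in the manner of Erd\H{o}s and Sachs~\cite{ES63}. Add a largest matching between $X$ and $Y$ which keeps these two properties, and suppose that $x \in X$ and $y \in Y$ are left uncovered. All degrees are at most $k$, so fewer than $k^g$ vertices lie within distance $g-1$ of any given vertex. By maximality, every uncovered vertex of $X$ is within distance $g-2$ of $y$. Thus the matching has more than $m - k^g = 2k^g$ edges. One of them, say $x'y'$ with $x' \in X$, has both ends at distance at least $g$ from both $x$ and $y$. Delete $x'y'$ and add $xy'$ and $x'y$. A cycle through one or both of these two edges contains either an old path from $\{x,y\}$ to $\{x',y'\}$, or an old path from $x'$ to $y'$ other than the edge $x'y'$. Such a path has length at least $g-1$. The girth is therefore still at least $g$, contrary to maximality.

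In the final graph every vertex has exactly one chord of each type, and the length $d$ of a chord of type $j$ satisfies $|d - 6jm| < 2m$. So we have a band $B'_n$ of span $L$.

Let $S$ be a set of fewer than $k$ vertices. Then $C - S$ contains a path $P$ with at least $(2n-k)/k \ge 2L+1$ vertices. After shifting indices, we may assume that $P$ contains $a_i$ and $b_i$ for $n-L < i \le n$. For $1 \le i \le n-L$, let $b_ia_{\sigma(i)}$ be the chord of type~1 at $b_i$. The map $\sigma$ is injective, and $i + 4m < \sigma(i) \le i+L \le n$. Let $W_i$ be the path
$$a_i\,b_i\,a_{\sigma(i)}\,b_{\sigma(i)}\,a_{\sigma(\sigma(i))} \ldots,$$
stopped at the first vertex whose index exceeds $n-L$. It ends on $P$. If $W_i$ and $W_{i'}$ meet, where $i < i'$, then by injectivity $i'$ is obtained from $i$ by iterating $\sigma$, so $i' - i > 4m > k$. Hence the paths $W_i$ for $k$ consecutive indices $i$ are pairwise disjoint, and one of them avoids $S$. It follows that every path in $C - S$ with $2k$ vertices lies in the same component of $B'_n - S$ as $P$.

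Now let $z \notin S$ be any vertex, and let $i$ be its index. From each of the $k$ neighbours of $z$, follow $C$ for $2k$ vertices, going backwards from the predecessor of $z$ on $C$ and forwards from all other neighbours. The chords at $z$ lead to indices $i + d_j$ (if $z = b_i$) or $i - d_j$ (if $z = a_i$), where $d_j$ is the length of the chord of type $j$. Any two of $0, d_1, \ldots, d_{k-2}$ are more than $2m > 2k$ apart modulo $n$. So the $k$ paths just described are pairwise disjoint. One of them avoids $S$, and hence $z$ lies in the component of $P$. This proves Claim~2.

\bigskip

The construction of $H$ starts from a single cubic graph, which does not depend on $k$ or $g$. We use the fact that there is a non-Hamiltonian 3-connected bipartite cubic graph, as shown by Horton, see~\cite[p.~240]{BM76}. His example is itself assembled from fragments with a forced edge. To avoid a case analysis, we derive what we need from its mere existence.

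\bigskip

\noindent \textbf{Claim 3.} \emph{There is a Hamiltonian $3$-connected bipartite cubic graph $Q$ with an edge that lies in no Hamiltonian cycle.}

\bigskip

\noindent Every bipartite cubic graph has a 2-factor. Among all non-Hamiltonian 3-connected bipartite cubic graphs and all their 2-factors, choose a graph $Q_0$ and a 2-factor with as few cycles as possible. Some edge $xy$ of $Q_0$ joins two different cycles of this 2-factor. Let $xx'$ and $yy'$ be edges of these two cycles. Subdivide them so as to obtain paths $xpp'x'$ and $yrr'y'$, and add the edges $pr$ and $p'r'$. The resulting graph $Q_1$ is cubic and bipartite. It is 3-connected, since we have twice subdivided two distinct edges and joined the two new vertices, an operation which preserves 3-connectedness. Substituting the paths $xpry$ and $x'p'r'y'$ for the edges $xx'$ and $yy'$ merges two cycles of the 2-factor into one. By the choice of $Q_0$, the graph $Q_1$ is Hamiltonian.

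Suppose a Hamiltonian cycle of $Q_1$ avoids $pr$. Then it contains $xpp'$ and $yrr'$. If it also avoids $p'r'$, it contains $xpp'x'$ and $yrr'y'$, which we shorten to $xx'$ and $yy'$. If it uses $p'r'$, it contains $xpp'r'ry$, which we shorten to $xy$. In both cases we obtain a Hamiltonian cycle of $Q_0$, a contradiction. So every Hamiltonian cycle of $Q_1$ contains $pr$.

Fix a Hamiltonian cycle of $Q_1$, and let $e$ be its other edge at $p$. Let $Q$ arise from $Q_1$ by replacing $p$ with a copy of $Q_1 - p$, where $pr$ in either copy is paired with $e$ in the other. By Claim~1, $Q$ is Hamiltonian, 3-connected and bipartite. Every Hamiltonian cycle of $Q$ has exactly two new edges, and these must be the two that come from the copies of $pr$. The third new edge is the one required in Claim~3.

\bigskip

Put $q = |V(Q)|$. We now pass from degree~3 to degree $k$.

\bigskip

\noindent \textbf{Claim 4.} \emph{There is a Hamiltonian bipartite $k$-regular $k$-edge-connected multigraph $M$ on at most $3q$ vertices, with a vertex $v$ at which all Hamiltonian cycles use the same two edges.}

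\bigskip

\noindent Fix a Hamiltonian cycle $D$ of $Q$. Colour its edges alternately 1 and 2, and give the other edges of $Q$ colour~3. Let $v$ be an end of the edge from Claim~3, and let $vw_i$ be the edge of colour $i$ at $v$. Then $vw_3$ lies in no Hamiltonian cycle. Write $k = m_1 + m_2 + m_3$ with $m_3 + 1 \ge m_1 \ge m_2 \ge m_3 \ge 1$. Turn each edge of colour $i$ into $m_i$ parallel edges, and call the resulting bipartite $k$-regular multigraph $\widehat{Q}$.

Consider an edge cut of $Q$. Each colour class is a perfect matching, so the numbers of cut edges in the three colours have the same parity. If the cut has three edges, it thus has one of each colour, and it gives $k$ edges in $\widehat{Q}$. Otherwise it has at least four edges, at least two of them on $D$, and it gives at least $2m_2 + 2m_3 \ge m_1 + m_2 + m_3 = k$ edges. Hence $\widehat{Q}$ is $k$-edge-connected. The cycle $D$ lifts to a Hamiltonian cycle $\widehat{D}$ of $\widehat{Q}$, and no Hamiltonian cycle of $\widehat{Q}$ uses any of the $m_3$ edges between $v$ and $w_3$.

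Let $M$ arise from $\widehat{Q}$ by replacing each of the non-adjacent vertices $w_1, w_2$ with a copy of $\widehat{Q} - v$, using the following pairing at $w_i$. The two edges of $\widehat{D}$ at $w_i$ are paired with the two edges of $\widehat{D}$ at $v$ in the copy. The $m_i - 1 \le m_3$ edges between $w_i$ and $v$ which are not in $\widehat{D}$ are paired with edges between $v$ and $w_3$ in the copy. The remaining edges are paired arbitrarily. By Claim~1, $M$ is Hamiltonian, bipartite and $k$-edge-connected. Each of its Hamiltonian cycles induces Hamiltonian cycles in all three copies of $\widehat{Q}$, and so avoids every edge at $v$ except the two that come from $\widehat{D}$. This proves Claim~4.

\bigskip

It remains to remove the parallel edges and the short cycles. Let $T$ be a Hamiltonian bipartite $k$-regular $k$-connected graph of girth at least $g$, and let $t \in V(T)$. Fix Hamiltonian cycles of $M$ and of $T$. Let $H$ arise from $M$ by replacing every vertex $x \ne v$ with a copy $T_x$ of $T - t$, where the two edges of the first cycle at $x$ are paired with the two edges of the second at $t$. By Claim~1(1) and Claim~4, $H$ is bipartite and satisfies~(iii). Also,
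$$|V(H)| \le 3q\,|V(T)|.$$

To verify (ii), call the edges of $H$ which come from $M$ \emph{links}. Every vertex other than $v$ meets at most one link, so $H$ is a graph. A cycle through a link contains two links and a path in some $T_x$ between distinct neighbours of $t$. Hence $H$ has girth at least $g$. Let $S$ be a set of fewer than $k$ vertices and edges of $H$, with $v \notin S$. If each $T_x$ contains at most $k-2$ elements of $S$, then each $T_x$ remains connected when these are deleted. Since every element of $S$ destroys at most one link and $M$ is $k$-edge-connected, $H - S$ is connected. Otherwise all of $S$ lies in a single $T_x$. As $T - S$ is connected, every component of $T_x - S$ contains a neighbour of $t$, and is therefore joined by a link to $H - V(T_x)$. The latter graph is connected because $M - x$ is. So (ii) holds.

\medskip

For (a), let $L$ be as in Claim~2(2), and take $T = B'_{2kL}$ and $G = B'_n$ with $n \ge 2kL$. Then $H$ depends only on $k$ and $g$, and has even order. By \eqref{eq:count}, the graphs $G_H$ realise every sufficiently large even order, and each has exactly $c = h(H)^L$ Hamiltonian cycles.

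For (b), take $g = 4$, $T = K_{k,k}$, and $G = B_n$ with $n \ge k$, so that $L = k-1$. Then $|V(H)| \le 6qk$. A Hamiltonian cycle can be specified by naming a successor for each vertex, so $h(H) \le k^{6qk}$. By \eqref{eq:count}, the graphs $G_H$ realise every even order $N \ge 7qk^2$, and $h(G_H) \le k^{6qk^2}$.

Finally, let $k$ be even and let $N \ge 8qk^2$ be odd. Take such a graph $G_H$ of order $N - k + 1$, and in it one of the subgraphs $T_x \cong K_{k,k-1}$. Replace a vertex in the smaller colour class of $T_x$ with $K_{k+1}$ minus a vertex, that is, with a clique $K$ on $k$ vertices. By Claim~1(3), the result is a $k$-regular $k$-connected graph of order $N$. A Hamiltonian cycle of this graph has $2k$ edges at the larger colour class of $T_x$. Of these, $2(k-2)$ go to the remaining vertices of the smaller class, and at least two are links. So at most two, and hence exactly two, go to $K$. Contracting $K$ therefore gives a Hamiltonian cycle of $G_H$, and each Hamiltonian cycle of $G_H$ arises in this way exactly $(k-2)!$ times. The new graph thus has $(k-2)!\,h(G_H) \le k^{8qk^2}$ Hamiltonian cycles, and (b) holds with $\alpha = 8q$. \hfill $\Box$

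\end{document}
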